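# Quasi likelihood analysis of point process regression by a first order argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Ogihara and Yoshida on asymptotic mixed normality and convergence of moments of the maximum likelihood type and Bayesian type estimators in the point process regression model. A weighted Morrey inequality for the score shows that the likelihood ratio lies under a Gaussian curve outside a random ball, whose radius has bounded moments of all orders. The limit theorems and the polynomial type large deviation inequality are read off from this bound. One derivative in the parameter is used instead of four. Two hypotheses are taken in the form in which the original proof uses them, and examples show that the theorem fails otherwise.

## 1 Introduction

At its finest time scale a financial market is a stream of orders, cancellations and trades, and it is commonly described by point processes (Bowsher [3], Cont et al. [5], Bacry et al. [2]). Within one trading period, information accumulates because the events are dense. Chen and Hall [4] studied the maximum likelihood estimator in this regime. Ogihara and Yoshida [15] treated a general regression model whose limiting Fisher information is random. Their main result, Theorems 5.6 and 5.7 of [15], says that the quasi maximum likelihood estimator (QMLE) and the quasi Bayesian estimator (QBE) are asymptotically mixed normal, with convergence of all moments.

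Their proof follows the program of Ibragimov and Has'minskii [7] in the form given by Yoshida [16]. It estimates the Hessian and the third derivative of the log likelihood and applies the large deviation theorem of [16]. It then proves weak convergence of the likelihood random field, using the stable limit theorem of Jacod [8], and applies three further results of [16] to the estimators. Yoshida [17] later simplified the general theory for fields of class $C^2$, still relying on the large deviation theorem of [16] and its five auxiliary exponents. Nishiyama [13] obtained moments of $M$-estimators from maximal inequalities. Negri and Nishiyama [12] gave a direct argument for $Z$-estimators when the limiting Hessian is nondegenerate on the whole of a convex parameter space.

In this article we replace that chain of results by one pathwise estimate. We compare the log likelihood ratio with its linear term plus the limiting contrast itself, and do not first expand the contrast. The gradient of the difference is an explicit integral. Morrey's inequality then shows that the difference is subquadratic on the whole local parameter space, with a random coefficient tending to zero in every $L^p$. Both estimators are handled from there by elementary inequalities. Apart from basic martingale calculus, the only tools are Novikov's moment inequality and the inequalities of Sobolev and Morrey.

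## 2 Point process regression model

We work on a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t)_{t\in\hat I},P)$, with $I=[T_0,T_1]\subset\hat I=[\hat T_0,T_1]$. The parameter space $\Theta\subset\mathbb R^{\mathsf k}$ is bounded and open, and $\theta^*\in\Theta$ is the true value. For $n\in\bar{\mathbb N}=\mathbb N\cup\{\infty\}$ let
$$
\lambda^n(t,\theta)=g^n(t,\theta)+\int_{\hat T_0}^{t-}K^n(t,s,\theta)\,dX^n_s\qquad(t\in I).
$$
The $\mathsf d$-vector $g^n$ and the $\mathsf d\times\mathsf d_0$ matrix $K^n$ are jointly measurable with nonnegative entries, and $X^n$ has $\mathsf d_0$ non-decreasing components. For finite $n$, the process $\lambda^n(\cdot,\theta)$ is predictable, and $N^n$ is a $\mathsf d$-dimensional counting process with intensity $n\lambda^n(t,\theta^*)$ whose components have no common jumps. The objects with $n=\infty$ are limits.

We write $\lambda^n_\theta=\lambda^n(t,\theta)$, use the subscript $*$ for $\theta^*$, and put $d\tilde N^n=dN^n-n\lambda^n_*dt$. Operations on intensities are componentwise, and their integrals include the sum over the $\mathsf d$ components. Time integrals without limits are over $I$. To allow vanishing intensities we set
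$$
x^\dagger=1/x\quad(x>0),\qquad 0^\dagger=0,\qquad \log0=0 .
$$
Note that $N^n$ does not charge $\{\lambda^n_*=0\}$.

## 3 Quasi likelihood

The quasi log likelihood and its normalized version are
$$
\ell_n(\theta)=\int\log\lambda^n_\theta\,dN^n-n\int\lambda^n_\theta\,dt,\qquad
\mathbb Y_n(\theta)=n^{-1}\{\ell_n(\theta)-\ell_n(\theta^*)\}.
$$
For $m\in\bar{\mathbb N}$ put $L^m_\theta=\log\lambda^m_\theta-\log\lambda^m_*$, $q^m_\theta=(\lambda^m_\theta)^\dagger\partial_\theta\lambda^m_\theta$ and
$$
\mathbb D_m(\theta)=\int\big(\lambda^m_\theta-\lambda^m_*-\lambda^m_*L^m_\theta\big)\,dt .
$$
Then
$$
\mathbb Y_n(\theta)=n^{-1}\int L^n_\theta\,d\tilde N^n-\mathbb D_n(\theta).\tag{3.1}
$$
The limiting contrast is $\mathbb Y=-\mathbb D_\infty$. The score, the information and the index of identifiability are
$$
\Delta_n=n^{-1/2}\int q^n_*\,d\tilde N^n,\qquad
\Gamma=\int(q^\infty_*)^{\otimes2}\lambda^\infty_*\,dt,\qquad
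\chi_0=\inf_{\theta\ne\theta^*}\frac{-\mathbb Y(\theta)}{|\theta-\theta^*|^2}.
$$
With $\theta_u=\theta^*+n^{-1/2}u$ and $\mathbb U_n=\{u;\ \theta_u\in\Theta\}$, let
$$
\mathbb Z_n(u)=\exp\big(n\mathbb Y_n(\theta_u)\big),\qquad Q_n(u)=\Delta_n[u]-\tfrac12\Gamma[u^{\otimes2}].
$$
Fix $\rho>0$ such that the closed ball of radius $\rho$ about $\theta^*$ lies in $\Theta$. Write $B_n=\{|u|\le\rho\sqrt n\}$ and $\langle u\rangle=1+|u|$.

## 4 The quasi likelihood analysis by a first order approach

### 4.1 A Gaussian bound and the polynomial type large deviation inequality

We write $F=O_*(a)$ if $\|F\|_p\le C_pa$ for every $p\geq1$, with $C_p$ independent of $n,t,s,\theta,u$. Such bounds can be multiplied, by Hölder's inequality, and integrated over $I$, by Minkowski's inequality. We write $F_n=o_*(1)$ if $F_n=O_*(1)$ and $F_n\to^p0$. In that case $F_n\to0$ in every $L^p$.

Let $0<\varepsilon<1/2$. The following conditions are assumed throughout Section 4, for $j=0,1$. Pathwise requirements are understood to hold off a single null set.

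**[C0]** Sobolev's inequality holds on $\Theta$: for all large $p$, every continuous $f\in W^{1,p}(\Theta)$ satisfies $\sup_\Theta|f|\le C_p\|f\|_{W^{1,p}(\Theta)}$.

**[C1]** For $n\in\bar{\mathbb N}$, $K^n$ is of class $C^1$ in $\theta$, and $\partial_\theta^jK^n(t,\cdot,\cdot)$ is pathwise bounded for each $t$. For $n\in\mathbb N$, $\partial^j_\theta K^n$ is differentiable in $s$, and
$$
\partial_\theta^jK^n=O_*(1),\qquad
\sup_{n,t,\theta}\int_{\hat T_0}^t\|\partial_s\partial_\theta^jK^n\|_p\,ds<\infty\ \ (p\geq1),\qquad
\sup_s|\partial_\theta^j(K^n-K^\infty)|=O_*(n^{-\varepsilon}).
$$

**[C2]** For $n\in\bar{\mathbb N}$, $g^n$ is of class $C^1$ in $\theta$. Moreover $\partial_\theta^jg^n=O_*(1)$ and $\partial_\theta^j(g^n-g^\infty)=O_*(n^{-\varepsilon})$.

**[C3]** $X^n_s=O_*(1)$ and $X^n_s-X^\infty_s=O_*(n^{-\varepsilon})$.

**[C4]** For $n\in\mathbb N$, each component of $\lambda^n(t,\cdot)$ is either identically zero or everywhere positive, and $(\lambda^n_\theta)^\dagger=O_*(1)$.

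**[C5]** $\chi_0>0$ a.s. and $\chi_0^{-1}=O_*(1)$.

**Remark 4.1.** Conditions [C1]–[C5] are $[B1]_4$, $[B2]_4$, [B3], [B4] and [B5] of [15], with all requirements on derivatives of orders two to four deleted and $o(n^{-\varepsilon})$ relaxed to $O(n^{-\varepsilon})$. In two places we follow the proofs of [15] and not its printed hypotheses.

(i) Condition [B1](iii), on $\partial_s\partial_\theta^jK^n$, is printed at $\theta=\theta^*$. Lemma 5.4 of [15] uses it for all $\theta$, as we do.

(ii) For $\Theta$, only the volume condition (3.2) of [15] is printed. Lemmas 5.1 and 5.4 of [15] apply Sobolev's inequality on $\Theta$, which is our [C0]. It holds, for example, when $\Theta$ has a Lipschitz boundary [1, Chapter 4].

Section 5 shows that, if either point is read literally, the theorems of [15] are false.

Taking $p$-th moments in [C0] gives, for continuous and weakly differentiable random fields,
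$$
f(\theta)=O_*(a),\quad\partial_\theta f(\theta)=O_*(a)\quad\Longrightarrow\quad\sup_\Theta|f|=O_*(a).\tag{4.1}
$$

**Lemma 4.2.** *For each $t$, almost surely, each component of $\lambda^\infty(t,\cdot)$ is identically zero or everywhere positive. If $F^n$ is any of $\lambda^n_\theta$, $\partial_\theta\lambda^n_\theta$, $L^n_\theta$, $q^n_\theta$, then $F^n=O_*(1)$ and $F^n-F^\infty=O_*(n^{-\varepsilon})$.*

*Proof.* Let $\kappa^n(s)=\partial_\theta^jK^n(t,s,\theta)$ and $W=X^n-X^\infty$. By [C1],
$$
\sup_s|\kappa^n|\le|\kappa^n(\hat T_0)|+\int_{\hat T_0}^t|\partial_s\kappa^n|\,ds=O_*(1),
$$
so $\partial_\theta^j\lambda^n=O_*(1)$. We integrate by parts as in [15]. With all integrals taken from $\hat T_0$ to $t-$,
$$
\int\kappa^ndX^n-\int\kappa^\infty dX^\infty
=\int(\kappa^n-\kappa^\infty)\,dX^\infty+\kappa^n(t-)W_{t-}-\kappa^n(\hat T_0)W_{\hat T_0}-\int\partial_s\kappa^n\,W_s\,ds .
$$
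Each term on the right is $O_*(n^{-\varepsilon})$; for $W_{t-}$ use Fatou's lemma. This settles $\lambda^n$ and $\partial_\theta\lambda^n$.

Now fix $t$ and a component. By (4.1) and the Borel–Cantelli lemma, $\lambda^n\to\lambda^\infty$ uniformly in $\theta$ a.s. By [C4], (4.1) also applies to $(\lambda^n)^\dagger$, so $\Lambda=\liminf_n\sup_\theta(\lambda^n_\theta)^\dagger$ is $O_*(1)$ by Fatou's lemma. For infinitely many $n$, the function $\lambda^n(t,\cdot)$ is either identically zero or bounded below by $(1+\Lambda)^{-1}$. The limit inherits this alternative, and in particular $(\lambda^\infty_\theta)^\dagger=O_*(1)$. The claims for $L^n$ and $q^n$ now follow from
$$
|x^\dagger-y^\dagger|+|\log x-\log y|\le2(1+x^\dagger+y^\dagger)^2|x-y|\qquad(x,y\ge0),
$$
where the choice $y=1$ bounds $|\log x|$. ∎

Novikov's inequality ([14]; see [11, Theorem 3.2]) states that, for a counting process $N$ with continuous compensator $A$, a predictable $h$ and $p\ge2$,
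$$
E\Big|\int h\,d(N-A)\Big|^p\le C_pE\Big[\Big(\int|h|^2dA\Big)^{p/2}+\int|h|^pdA\Big].
$$
Since $\lambda^n_*=O_*(1)$, the inequalities of Jensen and Schwarz turn this into
$$
E\Big|n^{-1/2}\int h\,d\tilde N^n\Big|^p\le C_p\int\|h_t\|_{2p}^p\,dt .\tag{4.2}
$$
Thus $\Delta_n=O_*(1)$. Also $\Gamma=O_*(1)$, by Lemma 4.2.

The $dN^n$-integral in $\ell_n$ is a finite sum. The $dt$-integrands in $\ell_n$ and $\mathbb D_m$ are $C^1$ in $\theta$, and by (4.1) their suprema over $\theta$ are integrable in $t$. Hence $\mathbb Y_n$ and $\mathbb D_m$ are continuous, and by Fubini's theorem they have the weak gradients
$$
\partial_\theta\mathbb Y_n=n^{-1}\int q^n_\theta\,d\tilde N^n-\partial_\theta\mathbb D_n,\qquad
\partial_\theta\mathbb D_m=\int q^m_\theta(\lambda^m_\theta-\lambda^m_*)\,dt .\tag{4.3}
$$

Morrey's inequality [1, Chapter 4] states that, for $p>\mathsf k$ and a continuous $f\in W^{1,p}$ on the ball $\{|v|\le r\}$,
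$$
\sup_{|v|\le r}|f(v)-f(0)|\le C_p\,r^{1-\mathsf k/p}\,\|\partial f\|_{L^p(|v|\le r)} .
$$
We use it on all balls at once.

**Lemma 4.3.** *Let $a\ge0$ and $\delta>0$. Let $f_n$ be continuous, weakly differentiable random fields on $B_n$ with $f_n(0)=0$. Suppose that $\partial_uf_n(u)=O_*(\langle u\rangle^a)$, and that $\partial_uf_n(u)\to^p0$ for each fixed $u$. Then*
$$
\sup_{u\in B_n}\langle u\rangle^{-(a+1+\delta)}|f_n(u)|=o_*(1).
$$

*Proof.* For $p>\max(\mathsf k,\mathsf k/\delta)$ define $F_n\geq0$ by
$$
F_n^p=\int_{B_n}\langle v\rangle^{-(a+\delta)p}|\partial f_n(v)|^p\,dv .
$$
The expectation of the integrand tends to zero at each $v$ and is at most $C\langle v\rangle^{-\delta p}$, which is integrable on $\mathbb R^{\mathsf k}$. So $\|F_n\|_p$ is bounded and tends to zero. Morrey's inequality with $r=|u|$ gives $|f_n(u)|\le C\langle u\rangle^{1+a+\delta}F_n$ for all $u\in B_n$. ∎

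Define two remainders by
$$
\log\mathbb Z_n(u)=\Delta_n[u]+n\mathbb Y(\theta_u)+r_n(u),\qquad
n\mathbb Y(\theta_u)=-\tfrac12\Gamma[u^{\otimes2}]+\bar r_n(u).
$$
The next lemma is the main estimate. Its first bound holds on all of $\mathbb U_n$, with an exponent smaller than two.

**Lemma 4.4.** *There are random variables $\xi_n=o_*(1)$ such that*
$$
|r_n(u)|\le\xi_n\langle u\rangle^{2-\varepsilon}\quad(u\in\mathbb U_n),\qquad
|\bar r_n(u)|\le\xi_n\langle u\rangle^{3}\quad(u\in B_n).
$$

*Proof.* For $u\in B_n$ and $m\in\{n,\infty\}$ put
$$
D^m_u=\sqrt n\,(\lambda^m_{\theta_u}-\lambda^m_*)=\int_0^1\partial_\theta\lambda^m(t,\theta_{xu})[u]\,dx .
$$
By Lemma 4.2, $D^m_u=O_*(|u|)$ and $D^n_u-D^\infty_u=O_*(n^{-\varepsilon}|u|)$. By (4.3),
$$
\begin{aligned}
\partial_ur_n(u)&=n^{-1/2}\int(q^n_{\theta_u}-q^n_*)\,d\tilde N^n-\int\big(q^n_{\theta_u}D^n_u-q^\infty_{\theta_u}D^\infty_u\big)\,dt,\\
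\partial_u\bar r_n(u)&=\int\big(q^\infty_*\,\partial_\theta\lambda^\infty_*[u]-q^\infty_{\theta_u}D^\infty_u\big)\,dt .
\end{aligned}
$$
For fixed $t$ and $u$, we have $q^\infty_{\theta_u}\to q^\infty_*$ and $D^\infty_u\to\partial_\theta\lambda^\infty_*[u]$ a.s. Hence, by Lemma 4.2, (4.2) and bounded convergence in $t$:

- the martingale term is $O_*(1)$ and tends to zero in probability for each $u$;
- the second term of $\partial_ur_n$ is $O_*(n^{-\varepsilon}|u|)$, and $n^{-\varepsilon}|u|\le\rho^{2\varepsilon}|u|^{1-2\varepsilon}$ on $B_n$;
- $\partial_u\bar r_n(u)$ is $O_*(|u|)$ and tends to zero in probability for each $u$.

Lemma 4.3, with $(a,\delta)=(1-2\varepsilon,\varepsilon)$ and $(a,\delta)=(1,1)$, gives both bounds on $B_n$.

By (3.1), (4.2), (4.3) and Lemma 4.2, the field $\mathbb Y_n-\mathbb Y$ and its gradient are $O_*(n^{-\varepsilon})$. So (4.1) gives
$$
\sup_{\mathbb U_n}|r_n|\le n\sup_\Theta|\mathbb Y_n-\mathbb Y|+\sqrt n\,\operatorname{diam}(\Theta)\,|\Delta_n|=O_*(n^{1-\varepsilon}).
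$$
Outside $B_n$ we have $\langle u\rangle^{2-\varepsilon}\ge\rho^{2-\varepsilon}n^{1-\varepsilon/2}$, which completes the proof. ∎

By the definition of $\chi_0$, we have $n\mathbb Y(\theta_u)\le-\chi_0|u|^2$. Letting $n\to\infty$ and using Lemma 4.4, we obtain
$$
\tfrac12\Gamma[u^{\otimes2}]\ge\chi_0|u|^2\quad(u\in\mathbb R^{\mathsf k}),\qquad
|\log\mathbb Z_n(u)-Q_n(u)|\le2\xi_n\langle u\rangle^3\quad(u\in B_n).\tag{4.4}
$$

**Proposition 4.5** (Gaussian bound). *The radius $R_n=1+\{8(|\Delta_n|+\xi_n)/\chi_0\}^{1/\varepsilon}$ is $O_*(1)$. For $|u|\ge R_n$,*
$$
\log\mathbb Z_n(u)\le-\tfrac12\chi_0|u|^2\quad(\text{if }u\in\mathbb U_n),\qquad Q_n(u)\le-\tfrac12\chi_0|u|^2 .\tag{4.5}
$$
*In particular, for every $L>0$ there is $C_L$ such that, for all $n$ and $r>0$,*
$$
P\Big[\sup_{u\in\mathbb U_n,\ |u|\ge r}\mathbb Z_n(u)\ge e^{-r}\Big]\le C_Lr^{-L}.
$$

*Proof.* The first claim follows from [C5]. Both $\log\mathbb Z_n(u)$ and $Q_n(u)$ are at most
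$$
(|\Delta_n|+\xi_n)\langle u\rangle^{2-\varepsilon}-\chi_0|u|^2 .
$$
For $|u|\ge R_n$ the first term is at most $4(|\Delta_n|+\xi_n)|u|^{2-\varepsilon}\le\chi_0|u|^2/2$. This proves (4.5). The last event in the statement therefore implies $R_n+2/\chi_0\ge r$, and Markov's inequality applies. ∎

**Remark 4.6.** The last assertion is Proposition 5.5 of [15]; below we need only (4.5). Bounding a fluctuation pathwise by a fraction of the quadratic drift and one random variable goes back at least to Kim and Pollard [10, Lemma 4.1], who obtain a tight variable by summing over shells. The boundedness of $\Theta$ is used to exchange a power of $n$ for a power of $|u|$ in [16] and [12]. Lemma 4.3 is in the spirit of Garsia, Rodemich and Rumsey [6].

### 4.2 Limit law and moments of the QMLE and the QBE

When the QMLE is considered, we assume as in [15] that $\lambda^n(t,\cdot)$ extends continuously to $\bar\Theta$. By (4.1) and dominated convergence, so does $\exp\ell_n$. A QMLE $\hat\theta_n$ is any measurable maximizer of $\ell_n$ on $\bar\Theta$. The QBE is
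$$
\tilde\theta_n=\int_\Theta\theta\,e^{\ell_n(\theta)}\varpi(\theta)\,d\theta\Big/\int_\Theta e^{\ell_n(\theta)}\varpi(\theta)\,d\theta ,
$$
where the prior density $\varpi$ is continuous, bounded, and bounded away from zero.

Let $\zeta$ be a standard Gaussian vector in $\mathbb R^{\mathsf k}$, defined on an extension of the probability space and independent of $\mathcal F$. We denote $\mathcal F$-stable convergence by $\to^{d_s}$. The following lemma is proved in the Appendix.

**Lemma 4.7.** $\Delta_n\to^{d_s}\Gamma^{1/2}\zeta$.

**Theorem 4.8.** *Under [C0]–[C5], $\hat u_n=\sqrt n(\hat\theta_n-\theta^*)$ has the following properties.*

*(a) $\hat u_n\to^{d_s}\Gamma^{-1/2}\zeta$.*

*(b) $E[f(\hat u_n)]\to\mathbb E[f(\Gamma^{-1/2}\zeta)]$ for every continuous $f$ of at most polynomial growth.*

*(c) $\hat u_n-\Gamma^{-1}\Delta_n\to0$ in every $L^p$.*

**Theorem 4.9.** *Under [C0]–[C5], the same three properties hold for $\tilde u_n=\sqrt n(\tilde\theta_n-\theta^*)$.*

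*Proof of Theorems 4.8 and 4.9.* Let $V_n=\Gamma^{-1}\Delta_n$, the maximizer of $Q_n$. Since $Q_n(0)=0$, (4.5) gives $|V_n|\le R_n$. By Lemma 4.7, $V_n\to^{d_s}\Gamma^{-1/2}\zeta$. It suffices to show that $\hat u_n-V_n$ and $\tilde u_n-V_n$ are $o_*(1)$. Indeed, this gives (c) and (a), and (b) follows by uniform integrability.

*The QMLE.* The bound (4.5) extends by continuity to the points of $\overline{\mathbb U}_n$ with $|u|>R_n$. Since $\mathbb Z_n(\hat u_n)\ge\mathbb Z_n(0)=1$, we get $|\hat u_n|\le R_n=O_*(1)$. The event $\{R_n\le\rho\sqrt n\}$ has probability tending to one. On it, (4.4) and $\mathbb Z_n(\hat u_n)\ge\mathbb Z_n(V_n)$ give
$$
\chi_0|\hat u_n-V_n|^2\le Q_n(V_n)-Q_n(\hat u_n)\le4\xi_n(1+R_n)^3\to^p0 .
$$

*The QBE.* Let $w_n(u)=\mathbb Z_n(u)\varpi(\theta_u)$ on $\mathbb U_n$ and $w_n=0$ elsewhere. Put $J_n=\int w_n\,du$, so that $\tilde u_n=J_n^{-1}\int uw_n\,du$. By (4.4),
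$$
S_n=\sup_{|u|\le\rho}|\log\mathbb Z_n(u)|=O_*(1),\qquad\text{and}\qquad J_n^{-1}\le Ce^{S_n}.
$$
For $|u|\ge R_n'=R_n+2(S_n/\chi_0)^{1/2}$, (4.5) gives
$$
w_n(u)/J_n\le Ce^{S_n-\chi_0|u|^2/2}\le Ce^{-\chi_0|u|^2/4}.
$$
Hence
$$
|\tilde u_n|\le R_n'+C\chi_0^{-(\mathsf k+1)/2}=O_*(1).
$$
Next, the Gaussian function $w_n^0(u)=e^{Q_n(u)}\varpi(\theta^*)$ satisfies $\int(u-V_n)w_n^0\,du=0$. Therefore
$$
|\tilde u_n-V_n|\le Ce^{S_n}(1+R_n)\int\langle u\rangle\,|w_n-w_n^0|\,du .
$$
The factor in front of the integral is tight. For fixed $r$, the integral over $\{|u|\le r\}$ tends to zero in probability, by (4.4), the tightness of $\Delta_n$ and the continuity of $\varpi$. On the event $\{R_n\le r\}$, the integral over $\{|u|>r\}$ is at most
$$
C\int_{|u|>r}\langle u\rangle e^{-\chi_0|u|^2/2}\,du
$$
by (4.5). This bound does not depend on $n$ and tends to zero a.s. as $r\to\infty$. Since $R_n$ is tight, $\tilde u_n-V_n\to^p0$. ∎

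Parts (a) and (b) are the conclusions of Theorems 5.6 and 5.7 of [15]. For fields of class $C^2$, the equivalence (c) appears in [17] as a convergence in probability.

## 5 Two examples on the conditions

This section is not used in the proof. Each example satisfies all the printed hypotheses of Theorems 5.6 and 5.7 of [15], and in each the conclusions of both theorems fail. So neither point of Remark 4.1 can be dropped. We take $\mathsf k=1$, $\theta^*=0$ and the uniform prior. The $N^n$ are independent Poisson processes with their joint filtration.

**Example 5.1** (regularity in $s$ at $\theta^*$ only). Let $\mathsf d=\mathsf d_0=1$, $\hat I=[0,3]$, $I=[2,3]$ and $\Theta=(-1,2)$. Put
$$
g^n=g^\infty=3-\theta,\qquad K^n=K^\infty=\theta^2\,1_{\mathbb Q\cap(0,1]}(s),\qquad X^n_s=\lfloor ns\rfloor/n,\qquad X^\infty_s=s .
$$
The printed [B1](iii) holds because $K^n$ and $\partial_\theta K^n$ vanish at $\theta^*$. Since $\lambda^\infty=3-\theta$, the index $\chi_0$ is a positive constant. The other conditions are immediate. However, $\lambda^n=3-\theta+\theta^2$ is symmetric about $\theta=1/2$. Thus $\tilde\theta_n=1/2$, and there is a QMLE with $\hat\theta_n\ge1/2$, for every $n$.

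**Example 5.2** (the volume condition without Sobolev's inequality). For $b\in\mathbb N$ and $n=8^b$, cut $(1+2^{-b},1+2^{1-b})$ into $2^{n+1}$ equal open intervals. Keep the first, the third, and so on, and label them by $\sigma\in\{\pm1\}^n$. Their union $\Theta_b$ has length $n^{-1/3}/2$. Let $\Theta=(-\frac12,\frac12)\cup\bigcup_b\Theta_b$. Each gap is as long as the interval before it, so $\Theta$ satisfies the volume condition of [15]: its intersection with a ball of radius $r\le1$ centered in $\Theta$ has measure at least a constant times $r$.

Let $\mathsf d=2$, $I=[0,2]$, $K^n=0$ and $X^n=0$. Put $g^\infty=(1+\theta,1+\theta)$ for $|\theta|<1/2$. For $\theta>1$, put $g^\infty=(1,1)$ when $t\le1$ and $g^\infty=(2,2)$ when $t>1$. Then $\chi_0$ is a positive constant.

Let $\tau_1<\tau_2<\cdots$ be the jump times of $N^n$, with $\tau_0=0$. Let $e_j=1$ or $-1$ according as the first or the second component jumps at $\tau_j$. With $\delta=n^{-1/4}$ put
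$$
W_\sigma=\prod_{j\le n,\ \tau_j\le1}(1+\delta\sigma_je_j).
$$
We let $g^n=g^\infty$, except when $n=8^b$ and $\theta$ lies in the interval of $\Theta_b$ labelled $\sigma$. There we make two changes:

- $g^n=(1+\delta\sigma_j,1-\delta\sigma_j)$ for $t\in(\tau_{j-1},\tau_j]\cap[0,1]$ and $j\le n$;
- $g^n=(1,1)$ for $t>1$ if $W_\sigma>\exp(n^{1/4})$.

Since $EW_\sigma=1$, the second change has probability at most $\exp(-n^{1/4})$. So $[B2]_4$ holds for any $\varepsilon<1/4$. The other conditions, including the continuous extension to $\bar\Theta$, are immediate.

When the second change occurs, the likelihood ratio on the interval $\sigma$ equals $W_\sigma$. With probability tending to one, $\tau_n\le1$. The weights $2^{-n}W_\sigma$ then form a probability on $\{\pm1\}^n$, under which the $\sigma_je_j$ are independent with mean $\delta$. Under this probability, $\log W_\sigma$ has mean asymptotic to $\sqrt n/2$ and variance $O(\sqrt n)$. Hence the labels with $W_\sigma>\exp(n^{1/4})$ carry weight $1-o(1)$.

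On $\Theta_b$ the likelihood ratio therefore has supremum at least $\exp(n^{1/4})$ and integral at least $(1-o(1))n^{-1/3}/2$. On $(-\frac12,\frac12)$ the model is an ordinary Poisson family, where these quantities are $O_P(1)$ and $O_P(n^{-1/2})$. Along $n=8^b$, both estimators exceed $1/2$ with probability tending to one.

## 6 Appendix

We use the classical method of exponential martingales [9, Chapter VIII]. The splitting of the jumps of a test martingale by size is borrowed from the appendix of [15].

*Proof of Lemma 4.7.* Fix $v\in\mathbb R^{\mathsf k}$ and $a>0$, and put $\gamma=\Gamma[v^{\otimes2}]$. Let
$$
A_t=\int_{T_0}^t(q^n_*[v])^2\lambda^n_*\,ds,\qquad c_t=n^{-1/2}q^n_*[v]\,1_{\{A_t<a\}} .
$$
By Lemma 4.2,
$$
A_{T_1}\to^p\gamma,\qquad\int c^2n\lambda^n_*\,dt=A_{T_1}\wedge a,\qquad\int|c|^3n\lambda^n_*\,dt=O_*(n^{-1/2}).\tag{6.1}
$$
Define
$$
\mathcal E^n_t=\exp\Big(i\int_{T_0}^tc\,d\tilde N^n-\int_{T_0}^t(e^{ic}-1-ic)\,n\lambda^n_*\,ds\Big).
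$$
Since there are no common jumps, $d\mathcal E^n=\mathcal E^n_-(e^{ic}-1)\,d\tilde N^n$. Also $|\mathcal E^n|\le e^{a/2}$, because $1-\cos c\le c^2/2$. So $\mathcal E^n$ is a bounded martingale of finite variation starting at $1$. By (6.1) and Taylor's formula,
$$
\mathcal E^n_{T_1}-e^{i\Delta_n[v]+\gamma/2}\to^p0\quad\text{on }\{\gamma<a\}.\tag{6.2}
$$

We claim that $E[M\mathcal E^n_{T_1}]\to E[M]$ for every bounded $\mathcal F$-measurable $M$. Let $x_t$ denote the jumps of the martingale $E[M\mid\mathcal F_t]$, and $y_t$ the jumps of $\mathcal E^n$. Then $E\sum_t|x_t|^2<\infty$, and integration by parts gives
$$
E[M\mathcal E^n_{T_1}]-E[M]=E\sum_tx_ty_t .
$$
For $\delta>0$, split the sum according to whether $|x_t|\le\delta$. By Hölder's inequality, the modulus of the right-hand side is at most
$$
\Big(E\sum_t|x_t|^21_{\{|x_t|\le\delta\}}\Big)^{1/2}\Big(E\sum_t|y_t|^2\Big)^{1/2}
+\Big(\delta^{-1/2}E\sum_t|x_t|^2\Big)^{2/3}\Big(E\sum_t|y_t|^3\Big)^{1/3}.
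$$
We have $E\sum_t|y_t|^l\le e^{la/2}E\int|c|^ln\lambda^n_*\,dt$. By (6.1), this is bounded for $l=2$ and tends to zero for $l=3$. Letting $n\to\infty$ and then $\delta\downarrow0$ proves the claim.

Take $M=\Phi e^{-\gamma/2}1_{\{\gamma<a\}}$, where $\Phi$ is bounded and $\mathcal F$-measurable. By (6.2) and bounded convergence,
$$
E\big[\Phi1_{\{\gamma<a\}}e^{i\Delta_n[v]}\big]\to E\big[\Phi1_{\{\gamma<a\}}e^{-\gamma/2}\big].
$$
Letting $a\to\infty$ gives $E[\Phi e^{i\Delta_n[v]}]\to E[\Phi e^{-\Gamma[v^{\otimes2}]/2}]$ for all $\Phi$ and $v$. This is the asserted stable convergence. ∎

## References

[1] Adams, R. A., Fournier, J. J. F.: *Sobolev Spaces*, 2nd edn. Academic Press (2003)

[2] Bacry, E., Delattre, S., Hoffmann, M., Muzy, J.-F.: Modelling microstructure noise with mutually exciting point processes. Quant. Finance 13, 65–77 (2013)

[3] Bowsher, C. G.: Modelling security market events in continuous time: intensity based, multivariate point process models. J. Econometrics 141, 876–912 (2007)

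[4] Chen, F., Hall, P.: Inference for a nonstationary self-exciting point process with an application in ultra-high frequency financial data modeling. J. Appl. Probab. 50, 1006–1024 (2013)

[5] Cont, R., Stoikov, S., Talreja, R.: A stochastic model for order book dynamics. Oper. Res. 58, 549–563 (2010)

[6] Garsia, A. M., Rodemich, E., Rumsey, H.: A real variable lemma and the continuity of paths of some Gaussian processes. Indiana Univ. Math. J. 20, 565–578 (1970)

[7] Ibragimov, I. A., Has'minskii, R. Z.: *Statistical Estimation: Asymptotic Theory*. Springer (1981)

[8] Jacod, J.: On continuous conditional Gaussian martingales and stable convergence in law. Séminaire de Probabilités XXXI, 232–246. Springer (1997)

[9] Jacod, J., Shiryaev, A. N.: *Limit Theorems for Stochastic Processes*, 2nd edn. Springer (2003)

[10] Kim, J., Pollard, D.: Cube root asymptotics. Ann. Statist. 18, 191–219 (1990)

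[11] Marinelli, C., Röckner, M.: On maximal inequalities for purely discontinuous martingales in infinite dimensions. Séminaire de Probabilités XLVI, 293–315. Springer (2014). arXiv:1308.2648

[12] Negri, I., Nishiyama, Y.: Moment convergence of $Z$-estimators and $Z$-process method for change point problems. arXiv:1206.6961 (2012)

[13] Nishiyama, Y.: Moment convergence of $M$-estimators. Statist. Neerlandica 64, 505–507 (2010)

[14] Novikov, A. A.: On discontinuous martingales. Theory Probab. Appl. 20, 11–26 (1975)

[15] Ogihara, T., Yoshida, N.: Quasi likelihood analysis of point processes for ultra high frequency data. arXiv:1512.01619 (2015)

[16] Yoshida, N.: Polynomial type large deviation inequalities and quasi-likelihood analysis for stochastic differential equations. Ann. Inst. Statist. Math. 63, 431–479 (2011)

[17] Yoshida, N.: Simplified quasi-likelihood analysis for a locally asymptotically quadratic random field. arXiv:2102.12460 (2021)
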